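\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Dir}{\boldsymbol{\delta}_0}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}_+}
\allowdisplaybreaks[1]

\begin{document}

\title{Measure data, optimal smoothing and uniqueness\\ for a chemotaxis system modeling ant foraging}
\author{Claude}
\date{Autonomous unpublished manuscript}
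\maketitle

\begin{abstract}
We study the fast pheromone diffusion model of ant foraging, which Alonso, Amorim and Goudon showed to be well posed in two dimensions for data in $L^\gamma$, $\gamma>2$. In dimensions $n=2$ and $n=3$ we construct global solutions for arbitrary finite nonnegative measures as data. For small times, every solution has a density of returning ants of order at most $t^{-n/2}$ and a density of foraging ants of order at most $t^{-n^2/4}$. Both exponents are optimal. For $n=2$ the solution is always unique. For $n=3$ it is unique when the initial foraging population charges no set of zero length, in particular for all integrable data, but uniqueness fails for some measures. For $n\ge4$, bounded data can blow up in finite time.
\end{abstract}

{\small\noindent{\bf Math.~Subject Classification.} 92D50, 92C17, 35K55, 35B65, 35A02, 35B44.}

\section{Introduction}

Ants that have found food mark their way home with a pheromone, and their nestmates use the marks to find the food in turn. In the continuum description proposed by Amorim \cite{Am}, the colony is divided into two groups: one produces the signal and the other follows it. When the pheromone diffuses quickly and the food is not depleted, the model reads
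\begin{equation}\label{FPD}\tag{\bf FPD}
\left\{\begin{aligned}
&\partial_tu-\Delta u+\nabla\cdot(u\nabla p)=-cu+Nw,\\
&\partial_tw-\Delta w+\nabla\cdot(w\nabla v)=cu-Nw,\\
&-\Delta p+\delta p=w.
\end{aligned}\right.
\end{equation}
It involves
\begin{itemize}
\item the unknown densities $u$ of foraging ants, $w$ of returning ants and $p$ of pheromone;
\item the given food distribution $c(x)$, nest profile $N(x)$, homing velocity $\nabla v(x)$ and evaporation rate $\delta>0$.
\end{itemize}
The system is set in a bounded domain $\Omega\subset\R^n$ with outward normal $\nn$, under the conditions
\begin{equation}\label{BC}
\nabla u\cdot\nn=(\nabla w-w\nabla v)\cdot\nn=\nabla p\cdot\nn=0\quad\text{on }\partial\Omega .
\end{equation}
The total mass $m_o=\io(u+w)$ is then conserved.

Alonso, Amorim and Goudon \cite[Theorem 2.2]{AAG} proved that, for $n=2$ and data in $L^\gamma$ with $\gamma>2$, there is a unique global weak solution. They also showed that its supremum is at most $C(1+t^{-1-\varepsilon})$ for every $\varepsilon>0$, with $C$ depending on the data only through $m_o$. This raises several questions. Does the whole theory hold under the sole assumption of finite mass, so that the colony may start from a single point? What is the exact smoothing rate? In which dimensions do these properties persist?

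System \eqref{FPD} is a Keller--Segel model with indirect signal production, and such models are well understood for regular data. Fujie and Senba \cite{FS1,FS2} found boundedness for $n\le3$ and a critical mass for $n=4$. Painter and Winkler \cite{PW} obtained boundedness for $n\le3$ and Lipschitz data in a fully parabolic model with the same exchange terms as \eqref{FPD} and constant coefficients. Finite-time blow-up in related systems is proved in \cite{ML,MLL,So,TW}. For measure data, the closest results that we know concern other equations: the planar Navier--Stokes equations \cite{GG}, and the planar Keller--Segel system with atoms of mass below $8\pi$ \cite{BM,BZ}. Non-uniqueness for linear Fokker--Planck equations with prescribed supercritical drifts is shown in \cite{RZZ}.

Here we answer the three questions above. The difficulty is the size of the drift $\nabla p$ near $t=0$, which can be of order $m_o\,t^{-(n-1)/2}$. For $n=2$ this is critical for the heat equation, with an arbitrarily large constant. For $n=3$ it is supercritical, and two new effects appear. First, the foragers can be squeezed into a ball of radius $t^{3/4}$, much smaller than the diffusive length $t^{1/2}$; this produces the rate $t^{-9/4}$. Second, the pheromone can have two separate wells that issue from the same point, and this destroys uniqueness. Our positive results rest on the observation that, up to an error of critical size, the drift is the gradient of a potential which evolves by the heat flow.

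Section~\ref{S2} contains the statements. Section~\ref{S3} treats the estimates, existence and uniqueness for $n=2,3$. In Section~\ref{S4} we show that the rates are optimal and construct the example of non-uniqueness. Section~\ref{S5} deals with $n\ge4$.

\section{Notations, hypotheses and main results}\label{S2}

We write $\|\cdot\|_\gamma$ for the norm of $L^\gamma(\Omega)$ and $\gamma'$ for the conjugate exponent. The set $\cM$ of finite nonnegative Borel measures on $\overline\Omega$ is endowed with the narrow topology, given by testing against $C(\overline\Omega)$. The unit mass at the origin is $\Dir$.

\medskip\noindent\textbf{Main hypotheses.} The domain $\Omega$ is bounded, connected and of class $C^2$, and
\begin{equation}\label{H}\tag{\bf H}
\delta>0,\qquad c,\ N,\ \nabla v\in L^\infty(\Omega),\qquad c,N\ge0 .
\end{equation}
The assumptions $\Delta v\in L^\infty$ and $\nabla v\cdot\nn\le0$ used in \cite{AAG} are not needed. Unless stated otherwise, $C$ depends only on $\Omega$, on the quantities in \eqref{H} and on an upper bound for $m_o$.

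\begin{definition}
Let $n\le3$. A \emph{solution} is a pair of nonnegative functions $u,w\in C((0,\infty);L^2(\Omega))\cap L^2_{\rm loc}((0,\infty);H^1(\Omega))$ such that, with $p=(\delta-\Delta)^{-1}w$ under the Neumann condition,
\begin{align*}
\ddt\io u\zeta+\io(\nabla u-u\nabla p)\cdot\nabla\zeta&=\io(Nw-cu)\zeta,\\
\ddt\io w\zeta+\io(\nabla w-w\nabla v)\cdot\nabla\zeta&=\io(cu-Nw)\zeta
\end{align*}
in $\mathcal D'(0,\infty)$ for every $\zeta\in H^1(\Omega)$. It has \emph{datum} $(u_o,w_o)\in\cM^2$ if $u(t)\to u_o$ and $w(t)\to w_o$ narrowly as $t\to0$.
\end{definition}

The nonnegative weak solutions of \cite{AAG} are solutions in this sense. We impose no bound near $t=0$. We call a point $x\in\overline\Omega$ \emph{regular} for $w_o$ if
\begin{equation}\label{reg}
\sup_{r>0}\ r^{2-n}\,w_o\big(B(x,r)\big)<\infty .
\end{equation}

\begin{theorem}\label{T1}
Let $n\in\{2,3\}$.
\begin{itemize}
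\item[(i)] Every $(u_o,w_o)\in\cM^2$ is the datum of a solution. Conversely, every solution has a datum.
\item[(ii)] Every solution satisfies, for all $t>0$ and $1\le\gamma\le\infty$,
\[
\|w(t)\|_\gamma\le C\Big(1+t^{-\frac n{2\gamma'}}\Big),\qquad
\|u(t)\|_\gamma\le C\Big(1+t^{-\frac{n^2}{4\gamma'}}\Big).
\]
\item[(iii)] If $u_o$-almost every point is regular for $w_o$, the solution is unique. This is always the case for $n=2$. For $n=3$ it is the case if $u_o$ vanishes on all sets of zero one-dimensional Hausdorff measure (for instance if $u_o\in L^1$), and also if $w_o\in L^{3/2}$.
\item[(iv)] Let $u_o\in L^\gamma$ and $w_o\in L^\beta$, where $1\le\gamma\le\infty$, $\frac n2<\beta\le\infty$ and $\frac1\gamma<\frac1\beta+\frac2n$. Then $\sup_{t>0}(\|u(t)\|_\gamma+\|w(t)\|_\beta)$ is bounded by a constant which depends in addition on $\beta$, $\gamma$, $\|u_o\|_\gamma$ and $\|w_o\|_\beta$.
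\end{itemize}
\end{theorem}

For $n=2$ this contains the theorem of \cite{AAG}, now with the rate of the heat kernel and for the largest possible class of data. The next result shows that the rates cannot be improved and that the restriction in (iii) cannot be dropped. It holds for every domain and all coefficients.

\begin{theorem}\label{T2}
Assume that $0\in\Omega$.
\begin{itemize}
\item[(i)] For $n\in\{2,3\}$ there is a solution with datum $(\Dir,\Dir)$ such that, for all $1\le\gamma\le\infty$,
\[
\limsup_{t\to0}\,t^{\frac n{2\gamma'}}\|w(t)\|_\gamma>0,\qquad
\limsup_{t\to0}\,t^{\frac{n^2}{4\gamma'}}\|u(t)\|_\gamma>0 .
\]
\item[(ii)] Let $n=3$ and $\epsilon>0$. There is an integrable function $w_o$ with $0\le w_o(x)\le|x|^{-2-\epsilon}$ such that $(\Dir,w_o)$ is the datum of two different solutions.
\end{itemize}
\end{theorem}

Thus, for $n=3$, uniqueness holds for all $u_o\in\cM$ and all $w_o\in L^\beta$ if and only if $\beta\ge3/2$. Finally, the range of dimensions in Theorem~\ref{T1} is optimal.

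\begin{theorem}\label{T3}
Let $\Omega$ be the unit ball of $\R^n$, $n\ge4$, let $v=0$, and let $c>0$ and $N\ge0$ be constants. There are bounded nonnegative radial data whose local bounded solution blows up in finite time. If $n\ge5$, their mass can be taken arbitrarily small.
\end{theorem}

\begin{remark}
For $n=4$, small mass prevents blow-up (Remark~\ref{R4}), but we do not determine the threshold. We do not claim that the condition in Theorem~\ref{T1}(iii) is necessary for each datum; for example, uniqueness for $(\Dir,\Dir)$ in dimension three is left open. The slow pheromone diffusion model, also studied in \cite{AAG}, is not considered here. If $\delta=0$, the Neumann problem for $p$ requires subtracting the mean of $w$, and with this convention the proofs of Theorems~\ref{T1} and~\ref{T2} are unchanged.
\end{remark}

\section{Analysis of the model in dimensions $n=2,3$}\label{S3}

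\subsection{Estimates for the linear equations}

This subsection is valid for all $n\ge2$. The kernel $K$ of the Neumann semigroup $e^{t\Delta}$ satisfies, for $0<t\le1$ and $x,y\in\overline\Omega$,
\begin{equation}\label{K}
\begin{gathered}
C^{-1}t^{-\frac n2}e^{-\frac{C|x-y|^2}t}\le K(t,x,y)\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}},\\
|\nabla_xK(t,x,y)|\le Ct^{-\frac{n+1}2}e^{-\frac{|x-y|^2}{Ct}};
\end{gathered}
\end{equation}
see \cite{Da,CK,WY}. We split the integral $(\delta-\Delta)^{-1}=\int_0^\infty e^{-\delta s}e^{s\Delta}\ud s$ at $s=t$ and obtain
\begin{equation}\label{ell}
\|\nabla(\delta-\Delta)^{-1}f\|_\infty\le C\big(t^{\frac12}\|f\|_\infty+t^{\frac{1-n}2}\|f\|_1\big),\qquad 0<t\le1 .
\end{equation}
Let $E(t)$ be the semigroup of $\partial_tz=\Delta z-\nabla\cdot(z\nabla v)-Nz$ with zero flux. Iterating Duhamel's formula with \eqref{K} gives a Gaussian upper bound for its kernel, so that
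\begin{equation}\label{E}
\|E(t)\|_{L^\gamma\to L^\beta}\le Ct^{-\frac n2(\frac1\gamma-\frac1\beta)},\qquad 0<t\le1,\quad 1\le\gamma\le\beta\le\infty .
\end{equation}

Throughout the paper we write
\[
b=\nabla p,\qquad \cL=\partial_t+\Delta+b\cdot\nabla .
\]
On a time interval where $w\ge0$ is bounded, $b$ is bounded too. We then denote by $S(t,s)$ the propagator of $\partial_t\rho=\Delta\rho-\nabla\cdot(\rho b)$ with zero flux. It preserves positivity and mass, and its adjoint solves $\cL\phi=0$ backward in time with the Neumann condition. The next bounds use only $-\Delta p\le w$, and not the size of $b$.

\begin{lemma}\label{LS}
Let $I=\int_s^t\|w\|_\infty$. Then $\|S(t,s)\|_{L^\gamma\to L^\gamma}\le e^I$ for $1\le\gamma\le\infty$. If $I\le1$ and $t-s\le1$, then $\|S(t,s)\|_{L^1\to L^\infty}\le C(t-s)^{-n/2}$.
\end{lemma}

\begin{proof}
Since $-\Delta p\le w$ and $b\cdot\nn=0$, the function $t\mapsto\exp\int_s^t\|w\|_\infty$ is a supersolution. This gives the first claim for $\gamma=\infty$, and the other values follow by interpolation with $\gamma=1$. Next, $2\io\rho\,b\cdot\nabla\rho=-\io\rho^2\Delta p$, so that
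\[
\ddt\|\rho\|_2^2+2\|\nabla\rho\|_2^2\le\|w\|_\infty\|\rho\|_2^2 .
\]
The adjoint equation satisfies the same inequality in reversed time. For both equations the $L^1$ norm grows at most by the factor $e^I$. Following Nash \cite{Na}, we use $\|\rho\|_2^{2+4/n}\le C\|\rho\|_{H^1}^2\|\rho\|_1^{4/n}$ to conclude that $S(t,s)$ and its adjoint map $L^1$ to $L^2$ with norm at most $C(t-s)^{-n/4}$. Duality and composition over the two halves of $[s,t]$ finish the proof.
\end{proof}

For bounded data, Duhamel's formula, \eqref{K}, \eqref{ell} and Banach's fixed point theorem in $L^\infty((0,T)\times\Omega)^2$ give a unique locally bounded solution on a maximal interval $[0,T_{\max})$. Its supremum blows up if $T_{\max}<\infty$. It is nonnegative if the data are, because for given $p$ the pair $(u,w)$ solves a linear cooperative system.

\subsection{From $L^1$ to $L^\infty$ regularity}

From now on $n\in\{2,3\}$, and $\kappa=\frac{n^2}8+\frac n4-1$. Thus $\kappa=0$ if $n=2$ and $\kappa=\frac78$ if $n=3$.

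\begin{proposition}\label{P1}
The estimates of Theorem~\ref{T1}(ii) hold. Moreover,
\begin{equation}\label{src}
\int_{t/2}^t(t-s)^{-\frac n4}\|u(s)\|_2\ud s\le Ct^{-\kappa},\qquad 0<t\le1 .
\end{equation}
\end{proposition}

\begin{proof}
For $0<s<t$ we have
\begin{equation}\label{Dw}
w(t)=E(t-s)w(s)+\int_s^tE(t-\sigma)\,cu(\sigma)\ud\sigma .
\end{equation}
Since $u\in C((0,\infty);L^2)$ and $n/4<1$, \eqref{E} shows that $w$ is locally bounded for positive times. Hence $S$ is defined, and
\begin{equation}\label{Du}
e^{-(t-s)\|c\|_\infty}S(t,s)u(s)\le u(t)\le S(t,s)u(s)+\int_s^tS(t,\sigma)Nw(\sigma)\ud\sigma .
\end{equation}
So $u$ is locally bounded as well. We move the origin of time to $s>0$, and let $s\to0$ at the end. We may therefore assume that the solution is bounded on $[0,T]$, $T\le1$. Set
\[
A=1+\sup_{0<t\le T}t^{n/2}\|w(t)\|_\infty .
\]
For $t\le T$ let $\theta=(t/2)^{n/2}/A$. Then $\theta\le t/2$ and $\int_{t-\theta}^t\|w\|_\infty\le1$. Lemma~\ref{LS} and \eqref{Du} with $s=t-\theta$ give
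\begin{equation}\label{uA}
\|u(t)\|_\infty\le C\big(1+m_o\,\theta^{-\frac n2}\big)\le C\big(1+m_oA^{\frac n2}t^{-\frac{n^2}4}\big).
\end{equation}
It follows that $\|u(t)\|_2\le CA^{n/4}t^{-n^2/8}$, so the integral in \eqref{src} is at most $CA^{n/4}t^{-\kappa}$. By \eqref{Dw} with $s=t/2$,
\[
\|w(t)\|_\infty\le Ct^{-\frac n2}+CA^{\frac n4}t^{-\kappa}.
\]
Therefore $A\le C+CA^{n/4}$, and $A\le C$ because $n<4$. This proves \eqref{src} and the $L^\infty$ bounds for $t\le1$. For $t>1$ we take $t-1$ as the origin of time. Interpolation with the mass gives the other values of $\gamma$.
\end{proof}

The proof also applies to the local solutions with bounded data, which are thus global.

\subsection{Construction of solutions}

For a solution with datum $(u_o,w_o)$ we define
\[
h(t)=e^{t\Delta}w_o,\qquad q(t)=\int_t^1h(s)\ud s\quad(0<t\le1).
\]

\begin{lemma}\label{Ldrift}
For $0<t\le1$ we have $\|w(t)-h(t)\|_1\le Ct^{1/2}$ and
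\begin{gather}
\|b(t)-\nabla q(t)\|_\infty\le Ct^{-1/2},\label{bq}\\
\cL q\ge\tfrac12|b|^2-2h-C/t .\label{Lq}
\end{gather}
For $0<t\le1/2$ we have
\begin{equation}\label{act}
\int_t^{2t}\!\!\io u|b|^2\le Ct^{-1/2},\qquad\int_0^t\!\!\io u|b|\le Ct^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
The difference $z=w-h$ satisfies
\[
z(t)=e^{(t-s)\Delta}z(s)+\int_s^te^{(t-\sigma)\Delta}\big(cu-Nw-\nabla\cdot(w\nabla v)\big)\ud\sigma .
\]
As $s\to0$ the first term tends to zero, because $z(s)\to0$ narrowly. Hence $\|z(t)\|_1\le Ct^{1/2}$ by \eqref{K}. Taking $s=t/2$ and using Proposition~\ref{P1}, we find
\[
\|z(t)\|_\infty\le Ct^{\frac{1-n}2}+Ct^{-\kappa}\le Ct^{\frac{1-n}2}.
\]
By \eqref{ell}, $\|\nabla(\delta-\Delta)^{-1}z(t)\|_\infty\le Ct^{1-n/2}\le Ct^{-1/2}$. Moreover,
\[
(\delta-\Delta)^{-1}h(t)=\int_t^\infty e^{-\delta(s-t)}h(s)\ud s .
\]
The gradient of this function differs from $\nabla q(t)$ by at most $C+C\int_t^1s^{(1-n)/2}\ud s\le Ct^{-1/2}$. This proves \eqref{bq}.

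We have $\partial_tq=-h$, $\Delta q=h(1)-h\ge-h$ and $b\cdot\nabla q\ge\frac12|b|^2-\frac12|b-\nabla q|^2$, which gives \eqref{Lq}. Since $\nabla q\cdot\nn=0$,
\[
\ddt\io uq=\io u\,\cL q+\io(Nw-cu)q .
\]
We integrate over $[t,2t]$ and use $\|q(t)\|_\infty+t\|h(t)\|_\infty\le Ct^{-1/2}$ to get the first bound in \eqref{act}. The second follows by the Cauchy--Schwarz inequality and summation over dyadic intervals.
\end{proof}

\begin{proposition}\label{Pcomp}
Let $(u_k,w_k)$ be solutions whose data converge narrowly to $(u_o,w_o)$. Then a subsequence converges, locally uniformly on $(0,\infty)\times\overline\Omega$, to a solution with datum $(u_o,w_o)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P1}, $u_k$, $w_k$ and $\nabla p_k$ are uniformly bounded for $t\ge t_0>0$. The standard H\"older and energy estimates for linear equations give a subsequence converging to a solution. To identify its datum, take $\zeta=e^{\varepsilon\Delta}\zeta_0$ with $\zeta_0\in C(\overline\Omega)$. Such functions are dense in $C(\overline\Omega)$, satisfy the Neumann condition, and have $\nabla\zeta$ and $\Delta\zeta$ bounded. By \eqref{act}, any solution with a datum satisfies
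\begin{equation}\label{mod}
\Big|\io u(t)\zeta-\int\zeta\ud u_o\Big|+\Big|\io w(t)\zeta-\int\zeta\ud w_o\Big|\le C(\zeta)\,t^{1/4},\qquad t\le\tfrac12 .
\end{equation}
This inequality holds uniformly along the sequence and passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
For existence, approximate the datum by bounded functions and apply Proposition~\ref{Pcomp}. Conversely, given a solution, apply \eqref{mod} with the origin of time moved to $s>0$. It shows that $\io u(t)\zeta$ and $\io w(t)\zeta$ are Cauchy as $t\to0$. Since the mass is constant, the narrow limits exist.
\end{proof}

\subsection{The dual equation near a regular point}

We fix a solution with datum $(u_o,w_o)$ and a point $x$ which is regular for $w_o$. In this subsection the constants may depend on the supremum in \eqref{reg}. Our aim is to show that solutions of $\cL\phi=0$ are continuous at $(0,x)$. We follow the scheme of Doeblin and Harris (see \cite{HM}), which combines a confinement estimate with a local overlap estimate.

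Write $d(y)=|y-x|$ and $Y(t,y)=1+d(y)/\sqrt t$. For $0<t\le1$ we claim that
\begin{equation}\label{loc}
h\le\frac{CY}t,\qquad|b|\le\frac{CY}{\sqrt t},\qquad|q(t,y)-q(t,x)|\le\frac{Cd(y)}{\sqrt t}.
\end{equation}
Indeed, by \eqref{K}, \eqref{reg} and $n\le3$,
\[
h+\sqrt t\,|\nabla h|\le Ct^{-\frac n2}\sum_{k\ge0}e^{-4^k/C}\,w_o\big(B(x,d+2^k\sqrt t)\big)\le\frac{CY}t .
\]
Integration in time and \eqref{bq} give the bound on $b$. Furthermore, $|h(s,y)-h(s,x)|\le Cd\,s^{-3/2}$. For $s\le d^2$ this follows from the bound on $h$. For $s\ge d^2$ it follows from the bound on $\nabla h$, along a path of length at most $Cd$ in $\overline\Omega$. Integration over $s\in[t,1]$ gives the last inequality in \eqref{loc}.

The pointwise bound on $b$ is too weak to confine the dynamics, because its constant is large. We use the gradient structure instead.

\begin{lemma}\label{Lconf}
Let $f$ be a bounded probability density and $0<s\le t\le1$. Then
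\[
\io d^2\,S(t,s)f\le C\Big(t+\io d^2f\Big).
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is of class $C^2$, we have $(y-x)\cdot\nn(y)\ge-C_0d(y)^2$ on $\partial\Omega$. Choose $H\in C^2(\overline\Omega)$ with $H\ge1$ and $\nabla H\cdot\nn\ge2C_0H$ on $\partial\Omega$; an exponential of a defining function will do. Then $\psi=d^2H$ satisfies
\[
d^2\le\psi\le Cd^2,\qquad|\nabla\psi|\le Cd,\qquad|\Delta\psi|\le C,\qquad\nabla\psi\cdot\nn\ge0 .
\]
Let $\rho(t)=S(t,s)f$ and $R(t)^2=t+\max_{s\le\sigma\le t}\io\psi\rho(\sigma)$. Take $s\le t\le t'\le\min\{2t,1\}$, and write $R=R(t)$, $R'=R(t')$.

The function $\tilde q(t,y)=q(t,y)-q(t,x)$ satisfies $\cL\tilde q=\cL q+h(t,x)\ge\cL q$. We test the equation for $\rho$ with $\tilde q$ on $[t,t']$, where $\io\rho Y\le2R'/\sqrt t$. By \eqref{Lq} and \eqref{loc},
\[
\int_t^{t'}\!\!\io\rho|b|^2\le\frac{CR'}{\sqrt t}.
\]
Testing with $\psi$, and discarding the boundary term, which has the right sign, gives
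\[
\ddt\io\psi\rho\le C+C\Big(\io\psi\rho\Big)^{1/2}\Big(\io\rho|b|^2\Big)^{1/2}.
\]
Hence $(R')^2-R^2\le Ct+C(R')^{3/2}t^{1/4}\le C(R')^{3/2}t^{1/4}$. As $R\le R'$, we deduce
\[
\sqrt{R'}-\sqrt R\le\frac{(R')^2-R^2}{(R')^{3/2}}\le Ct^{1/4}.
\]
Summing over the times $s,2s,4s,\dots$ yields $\sqrt{R(t)}\le\sqrt{R(s)}+Ct^{1/4}$, which is the claim.
\end{proof}

\begin{lemma}\label{Lover}
For each $L\ge1$ there is $\eta>0$ with the following property. If $0<t\le1/2$ and $f,f'$ are probability densities supported in $B(x,L\sqrt t)$, then
\[
\|S(2t,t)(f-f')\|_1\le2(1-\eta).
\]
\end{lemma}

\begin{proof}
Let $\cL\phi=0$ on $[t,2t]$, with the Neumann condition and $0\le\phi\le1$. By duality, it suffices to show that the oscillation of $\phi(t)$ on $B(x,L\sqrt t)\cap\Omega$ is at most $1-\eta$. After replacing $\phi$ by $1-\phi$ if necessary, the set $\{\phi(2t)\ge1/2\}$ covers half of $B(x,\sqrt t)\cap\Omega$. By \eqref{K}, its mass for $K(t,y,\cdot)$ is at least some $\theta=\theta(L)\in(0,1)$ whenever $d(y)\le L\sqrt t$.

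We use the logarithm, as in \cite{Na}. For $0<\varepsilon<1/2$, the function $g=\log(\phi+\varepsilon)$ satisfies
\[
\partial_tg+\Delta g=-|\nabla g|^2-b\cdot\nabla g\le\tfrac14|b|^2 .
\]
At points with $d(y)\le L\sqrt t$, \eqref{K} and \eqref{loc} therefore give
\[
g(t)\ge e^{t\Delta}g(2t)-\frac14\int_t^{2t}e^{(\sigma-t)\Delta}|b(\sigma)|^2\ud\sigma\ge\theta\log\tfrac12+(1-\theta)\log\varepsilon-CL^2 .
\]
Thus $\phi(t)\ge2^{-\theta}e^{-CL^2}\varepsilon^{1-\theta}-\varepsilon$ at these points. For $\varepsilon$ small, the right side is a positive number $\eta$ independent of $t$.
\end{proof}

\begin{proposition}\label{Pdual}
Let $0<T\le1$, and let $\phi$ solve $\cL\phi=0$ on $(0,T]$ with the Neumann condition and $|\phi(T)|\le1$. Then $\phi(s,y)$ has a limit as $(s,y)\to(0,x)$.
\end{proposition}

\begin{proof}
Let $s,s'\le t_0<T$, and let $f,f'$ be bounded probability densities supported in $B(x,\sqrt{t_0})$. Set $\rho=S(\cdot,s)f$, $\rho'=S(\cdot,s')f'$ and $D(t)=\|\rho(t)-\rho'(t)\|_1$. On $[t_0,T]$ the function $D$ is nonincreasing and at most $2$. By Lemma~\ref{Lconf}, $\io d^2(\rho+\rho')\le C_1t$ on this interval, for some $C_1\ge1$.

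Let $0<\varepsilon<1$ and $L^2=4C_1/\varepsilon$, and suppose that $D(T)\ge\varepsilon$. For $t_0\le t\le T/2$, the positive and negative parts of $(\rho-\rho')(t)$ each have mass at least $\varepsilon/2$. They are dominated by $\rho$ and $\rho'$, so each has mass at least $\varepsilon/4$ in $B(x,L\sqrt t)$. We apply Lemma~\ref{Lover} to two such pieces of mass $\varepsilon/4$, and the $L^1$ contraction to the remainder. This gives
\[
D(2t)\le D(t)-\eta\varepsilon/2 .
\]
There can be at most $4/(\eta\varepsilon)$ such steps. Hence $D(T)<\varepsilon$ once $t_0$ is small enough, and then $|\io\phi(s)f-\io\phi(s')f'|<\varepsilon$. Letting $f$ and $f'$ concentrate at two points, we obtain the Cauchy criterion for $\phi$.
\end{proof}

\subsection{Uniqueness and propagation of integrability}

\begin{proof}[Proof of Theorem~\ref{T1}(iii)]
Let $(u_i,w_i)$, $i=1,2$, be solutions with the same datum. Write $\bar u=u_1-u_2$, define $\bar w$ and $\bar b$ likewise, and set $D(T)=\sup_{0<t\le T}\|\bar u(t)\|_1$ for $T\le1$. By Lemma~\ref{Ldrift}, $\|\bar w(s)\|_1\to0$ as $s\to0$. Hence \eqref{Dw} gives $\bar w(t)=\int_0^tE(t-s)c\bar u(s)\ud s$, and for $t\le T$,
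\[
\|\bar w(t)\|_1\le CtD(T),\qquad\|\bar b(t)\|_6\le C\|\bar w(t)\|_2\le Ct^{1-\frac n4}D(T).
\]
Here we used $H^2$ regularity and Sobolev's embedding. Since $\|u_2(t)\|_{3/2}\le Ct^{-n^2/12}$ and $2-\frac n2-\frac{n^2}{12}\ge-\frac14$, we get
\begin{equation}\label{ub}
\int_0^T\!\!\io u_2|\bar b|^2\le CT^{3/4}D(T)^2\le C .
\end{equation}

The next step is a dual form of the entropy estimate for a change of drift (compare \cite{BRS}). Let $\phi$ solve the dual equation with drift $b_1$ on $(0,T]$, with $\phi(T)\in C_c^\infty(\Omega)$ and $|\phi|\le1$. Then
\[
\ddt\io u_2\phi^2=2\io u_2\big(|\nabla\phi|^2-\phi\,\bar b\cdot\nabla\phi\big)+\io(Nw_2-cu_2)\phi^2 .
\]
Young's inequality and \eqref{ub} give $\int_0^T\!\io u_2|\nabla\phi|^2\le C$. We also have
\begin{equation}\label{dual}
\ddt\io\bar u\phi=\io u_2\,\bar b\cdot\nabla\phi+\io(N\bar w-c\bar u)\phi .
\end{equation}

Extend $\phi$ to $t=0$ by its upper limit. By Proposition~\ref{Pdual}, this bounded function is continuous at $(0,x)$ for $u_o$-almost every $x$. The measures $u_i(s)$, placed on $\{s\}\times\overline\Omega$, converge narrowly to $u_o$ placed on $\{0\}\times\overline\Omega$. By the portmanteau theorem, $\io u_i(s)\phi(s)\to\int\phi(0)\ud u_o$ for both values of $i$. Thus $\io\bar u(s)\phi(s)\to0$.

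We now integrate \eqref{dual} over $(0,T)$, apply the Cauchy--Schwarz inequality and take the supremum over $\phi(T)$. The result is $\|\bar u(T)\|_1\le CT^{3/8}D(T)$ for all $T\le1$. So $D(T)=0$ for small $T$, and then $\bar w=0$ on $(0,T]$ too. At later times the solutions are bounded, and uniqueness of bounded solutions concludes.

For $n=2$ every point is regular. For $n=3$, the set where $\limsup_{r\to0}w_o(B(x,r))/r=\infty$ has zero one-dimensional Hausdorff measure \cite[Theorem 6.9]{Ma}. By H\"older's inequality, it is empty if $w_o\in L^{3/2}$.
\end{proof}

Together with Proposition~\ref{Pcomp}, this shows that the solution depends continuously on the datum, for the narrow topology, at every datum covered by (iii).

\begin{proof}[Proof of Theorem~\ref{T1}(iv)]
By truncation, Proposition~\ref{Pcomp} and (iii), we may assume that the data are bounded. By (ii) it is enough to consider $t\le1$. We use \eqref{Dw} with $s=0$ and split the integral at $t/2$. By \eqref{E} and \eqref{src},
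\[
\|w(t)\|_\infty\le Ct^{-\frac n{2\beta}}\|w_o\|_\beta+Ct^{1-\frac n2}+Ct^{-\kappa},
\]
which is integrable on $(0,1)$. Lemma~\ref{LS} and \eqref{Du} then bound $\|u(t)\|_\gamma$. Since $\frac n2(\frac1\gamma-\frac1\beta)<1$, \eqref{Dw} and \eqref{E} bound $\|w(t)\|_\beta$.
\end{proof}

\section{Optimality of the estimates and non-uniqueness}\label{S4}

\subsection{A trapping lemma}

In this subsection $n=3$ and $0\in\Omega$. We use the variables $y=x/\sqrt t=(y',y_3)$ and $\tau=\log\sqrt t$. Let $G_t$ be the heat kernel of $\R^3$, and let
\[
F(y)=\int_1^\infty G_s(y)\ud s=\frac{\operatorname{erf}(|y|/2)}{4\pi|y|}.
\]
This function is smooth and radial. We have $\nabla F(y)=-y\int_1^\infty G_s(y)\frac{\mathrm ds}{2s}$ and $|\nabla F(y)|\le C(1+|y|)^{-2}$.

The difference $h-G_t*w_o$, extended by zero to $t<0$, solves the heat equation in $\R\times\Omega$ in the sense of distributions. It is therefore smooth there. Consequently, as $t\to0$ and locally uniformly in $y$,
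\begin{equation}\label{prof}
\sqrt t\,\nabla q(t,\sqrt t\,y)=t^{-1/2}\int\nabla F\big(y-\xi/\sqrt t\big)\ud w_o(\xi)+O(\sqrt t).
\end{equation}
We shall consider measures $w_o$ for which, with some $\epsilon\in(0,1]$,
\begin{equation}\label{B}
\sqrt t\,\nabla q(t,\sqrt t\,y)=t^{-\epsilon/2}\cB(\tau,y)+O(1)
\end{equation}
in the same sense, where $\cB$ is continuous and $1$-periodic in $\tau$. A \emph{trap} for $\cB$ is a family of cylinders
\[
\cC(\tau)=\{|y'|\le r,\ \alpha_-(\tau)\le y_3\le\alpha_+(\tau)\}
\]
with the following properties:
\begin{itemize}
\item $r>0$, the functions $\alpha_\pm$ are $1$-periodic and piecewise $C^1$, and $\inf(\alpha_+-\alpha_-)>0$;
\item $\alpha_+$ can only jump upward, and $\alpha_-$ can only jump downward;
\item on each of the three closed faces of $\cC(\tau)$, the inward normal component of $\cB(\tau,\cdot)$ is bounded below by a positive constant independent of $\tau$.
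\end{itemize}

\begin{lemma}\label{Ltrap}
Assume \eqref{B}, and let $\cC$ be a trap for $\cB$. Then there is a solution with datum $(\Dir,w_o)$ such that $\int_{\sqrt t\,\cC(\tau)}u(t)\to1$ as $t\to0$.
\end{lemma}

\begin{proof}
For a small $a>0$, define
\[
g_1=1+\frac{y_3-\alpha_+}a,\qquad g_2=1+\frac{\alpha_--y_3}a,\qquad g_3=1+\frac{|y'|-r}a,
\]
and set $\Psi=\sum_j(g_j)_+^3$ and $\zeta=(1-\Psi)_+^3$. The function $\zeta$ is $C^2$ in space and supported in $\cC(\tau)$. It equals $1$ on a nonempty open set, and it can only increase at the jumps of $\alpha_\pm$. By uniform continuity, we can fix $a$ and $k>0$ so that $\cB\cdot\nabla_yg_j\le-k$ on $\cC(\tau)\cap\{g_j>0\}$.

For small $s>0$, consider the solution starting at time $s$ with $w(s)=h(s)$ and with $u(s)$ a bounded probability density supported where $\zeta(s)=1$. By \eqref{bq}, with the origin of time at $s$, its drift satisfies $\|b(t)-\nabla q(t)\|_\infty\le C(t-s)^{-1/2}$. For small $t>s$, put $X=\sqrt{t/(t-s)}\ge1$. On $\cC(\tau)\cap\{g_j>0\}$ we have $g_j\le1$ and, by \eqref{B}, $t\cL g_j\le CX-kt^{-\epsilon/2}$. Hence
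\[
t\,\cL(g_j^3)\le Cg_j+3g_j^2\big(CX-kt^{-\epsilon/2}\big)\le Ct^{\epsilon/2}+CX^{3/2}t^{\epsilon/4}.
\]
In the last step, one half of the negative term absorbs $Cg_j$. For the other half we use $(\xi-\xi')_+\le\xi^{3/2}(\xi')^{-1/2}$ for $\xi,\xi'>0$. It follows that $\cL\Psi\le C(t-s)^{-1+\epsilon/4}$ on the trap. By convexity, $\cL\zeta\ge-C(t-s)^{-1+\epsilon/4}$.

Testing the equation for $u$ with $\zeta$ gives
\[
\int_{\sqrt t\,\cC(\tau)}u(t)\ge\io u(t)\zeta(t)\ge1-Ct^{\epsilon/4},
\]
with $C$ independent of $s$. As $s\to0$, $(u(s),w(s))\to(\Dir,w_o)$. By Proposition~\ref{Pcomp}, a subsequence converges to a solution with this datum which satisfies the same lower bound. Its mass $\io u(t)$ tends to $1$, and the claim follows.
\end{proof}

\subsection{The smoothing rates}

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
By H\"older's inequality, a function with mass at least $1/C$ in a ball of radius $R$ has $L^\gamma$ norm at least $R^{-n/\gamma'}/C$. By \eqref{K} and Lemma~\ref{Ldrift}, $w(t)$ has such a mass in $B(0,\sqrt t)$ for small $t$. If $n=2$, Lemma~\ref{Lconf} and the lower bound in \eqref{Du}, with $s\to0$, show the same for $u(t)$ in $B(0,C\sqrt t)$.

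Let $n=3$. By \eqref{prof}, \eqref{B} holds with $\epsilon=1$ and $\cB=\nabla F$. The fixed cylinder $\cC=\{|y'|\le1,\ |y_3|\le1\}$ is a trap, and we take the solution given by Lemma~\ref{Ltrap}. Since $|\nabla F(y)|\ge|y|/C$ on $\cC$, \eqref{bq} gives
\[
|x|\le Ct^{3/2}|b(t,x)|+Ct\qquad\text{for }x\in\sqrt t\,\cC .
\]
By \eqref{act}, $\int_t^{2t}\int_{\sqrt\sigma\,\cC}|x|^2u\ud x\ud\sigma\le Ct^{5/2}$. So there is $\sigma\in[t,2t]$ with $\int_{\sqrt\sigma\,\cC}|x|^2u(\sigma)\le C\sigma^{3/2}$. For small $t$, Chebyshev's inequality shows that $u(\sigma)$ has mass at least $1/2$ in $B(0,C\sigma^{3/4})$.
\end{proof}

\subsection{Two solutions with the same datum}

We now build a measure with two disjoint traps. Its density along the $x_3$-axis is, up to a small power of $|x_3|$, a sum of three terms. A constant attracts the foragers to the axis and exerts no force along it. A step at the origin pushes them in the positive direction. A log-periodic term creates walls; it is tuned to exert no axial force at one point $y_3=\Lambda$, where the step then acts as a further wall.

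\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
It suffices to treat small $\epsilon$, with $w_o$ supported in the unit ball.

\smallskip\noindent\emph{Step 1: A family of measures.}
Let $\omega=2\pi$, and let $\lambda\in\mathbb C$ and $M>0$ be parameters. Set $\chi(z)=z^{i\omega}$ for $z>0$ and $\chi(z)=\lambda|z|^{i\omega}$ for $z<0$. The function
\[
\varrho(z)=M(1+|\lambda|)+\mathbf 1_{\{z>0\}}+M\operatorname{Re}\chi(z)
\]
is positive and bounded, and $\varrho(ez)=\varrho(z)$. Let $w_o$ be the measure $|z|^{-\epsilon}\varrho(z)\ud z$ carried by a short segment $\{ze_3:|z|<z_0\}$. Completing the segment to the whole axis changes \eqref{prof} by $O(\sqrt t)$. Hence \eqref{B} holds with
\[
\cB_\epsilon(\tau,y)=\int_\R\nabla F(y-ze_3)\,|z|^{-\epsilon}\varrho(e^\tau z)\ud z .
\]
This field is $1$-periodic in $\tau$ and jointly continuous in $(\epsilon,\tau,y)$ for $0\le\epsilon\le1/2$. It satisfies $\cB_\epsilon\cdot(y',0)<0$ whenever $y'\ne0$.

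Define the even function $f(z)=4\pi F(ze_3)$, and for $\xi\in\R$ let
\[
Q(\xi)=\int_0^\infty f'(\xi-z)z^{i\omega}\ud z,\qquad\Phi(\xi)=Q(\xi)-\lambda Q(-\xi).
\]
Since $f'$ is odd, $\int_\R f'=0$ and $\int_0^\infty f'(\xi-z)\ud z=f(\xi)$, the axial force at $\epsilon=0$ is
\begin{equation}\label{axial}
4\pi\,\cB_0(\tau,\xi e_3)\cdot e_3=f(\xi)+M\operatorname{Re}\big(e^{i\omega\tau}\Phi(\xi)\big).
\end{equation}

\smallskip\noindent\emph{Step 2: Asymptotics.}
As $\xi\to+\infty$,
\begin{equation}\label{Q}
Q(\xi)=\xi^{i\omega-1}\big(2i\omega\log\xi+O(1)\big),\qquad Q(-\xi)=\xi^{i\omega-1}\big(c_*+O(1/\xi)\big),
\end{equation}
where
\[
c_*=\int_0^\infty\frac{z^{i\omega}}{(1+z)^2}\ud z=\Gamma(1+i\omega)\Gamma(1-i\omega)\ne0 .
\]
The second formula holds because $f'(-z)-z^{-2}$ decays exponentially as $z\to+\infty$. For the first, put $\sigma=\xi-z$. The region $|\sigma|>\xi/2$ contributes $O(1/\xi)$. In the region $|\sigma|\le\xi/2$, we expand
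\[
(\xi-\sigma)^{i\omega}=\xi^{i\omega}\big(1-i\omega\sigma/\xi+O(\sigma^2/\xi^2)\big),
\]
and we use that the integrals of $f'$, $\sigma f'$ and $\sigma^2|f'|$ over this region are $0$, $-2\log\xi+O(1)$ and $O(\xi)$ respectively.

For a large $\Lambda$, choose $\lambda=Q(\Lambda)/Q(-\Lambda)$. Then $\Phi(\Lambda)=0$ and $\lambda c_*=2i\omega\log\Lambda+O(1)$. By \eqref{Q}, uniformly in $\Lambda$ and in $\xi\ge\sqrt\Lambda$,
\[
\Phi(\xi)=\xi^{i\omega-1}\big(2i\omega\log(\xi/\Lambda)+O(1)\big),\qquad
\Phi(-\xi)=-\lambda\,\xi^{i\omega-1}\big(2i\omega\log\xi+O(1)\big).
\]
Consider the intervals
\[
J_0=-[\Lambda,e\Lambda],\qquad J_1=[\sqrt\Lambda,e\sqrt\Lambda],\qquad J_2=[\Lambda^2,e\Lambda^2].
\]
We fix $\Lambda>e^2$ so large that, on each of them, $|\xi|^{-i\omega}\Phi(\xi)$ does not vanish and has its argument within $\pi/4$ of a constant.

\smallskip\noindent\emph{Step 3: The walls.}
Write $J_j=\pm[L,eL]$ and set $\alpha_j(\tau)=\pm Le^{1-\{\tau-\tau_j\}}$, where $\{\cdot\}$ is the fractional part. This function is $1$-periodic, takes values in $J_j$, and jumps only away from the origin. Since $\omega=2\pi$, the number
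\[
e^{i\omega\tau}|\alpha_j(\tau)|^{i\omega}=e^{i\omega(\tau_j+\log L)}
\]
does not depend on $\tau$, and it can be any point of the unit circle. By Step 2, we can choose $\tau_j$ so that $\operatorname{Re}(e^{i\omega\tau}\Phi(\alpha_j(\tau)))$ is bounded away from zero, positive for $j=0$ and negative for $j=1,2$.

Now fix $M$ large. Then, uniformly in $\tau$, the force \eqref{axial} is positive at $\xi=\alpha_0(\tau)$ and negative at $\xi=\alpha_1(\tau)$ and $\xi=\alpha_2(\tau)$. At $\xi=\Lambda$ it equals $f(\Lambda)>0$. By continuity, these signs persist for $\cB_\epsilon\cdot e_3$ on $|y'|\le r$ when $r$ and $\epsilon$ are small. On $|y'|=r$ the field points inward, by Step 1. Hence
\[
\{|y'|\le r,\ \alpha_0(\tau)\le y_3\le\alpha_1(\tau)\}\quad\text{and}\quad\{|y'|\le r,\ \Lambda\le y_3\le\alpha_2(\tau)\}
\]
are traps for $\cB_\epsilon$. They are disjoint because $\alpha_1\le e\sqrt\Lambda<\Lambda$.

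\smallskip\noindent\emph{Step 4: Conclusion.}
We average $w_o$ over the rotations $O$ in a small neighborhood of the identity, with respect to normalized Haar measure. The field in \eqref{B} becomes the average of $O\cB_\epsilon(\tau,O^{-1}y)$, which is uniformly close to $\cB_\epsilon$ for bounded $y$. So both cylinders remain traps. The new measure has a density bounded by $C|x|^{-2-\epsilon}$. Multiplying it by a small positive constant makes $C=1$ and preserves the traps. Lemma~\ref{Ltrap} gives two solutions with datum $(\Dir,w_o)$ whose foragers concentrate, as $t\to0$, in disjoint sets. These solutions are different.
\end{proof}

\section{Analysis of the model in dimension $n\ge4$}\label{S5}

\begin{remark}\label{R4}
For bounded solutions, \eqref{uA} holds in every dimension, with $C$ independent of $m_o$. Let $n=4$ and $B=\sup_{[t/2,t]}\|u\|_\infty$. By \eqref{E}, the integral in \eqref{Dw} with $s=t/2$ is at most $C\int_0^\infty\min\{B,m_o\sigma^{-2}\}\ud\sigma\le C\sqrt{m_oB}$. Hence $A\le1+C(m_o+\sqrt{m_o}+m_oA)$. For small $m_o$, bounded data therefore give global solutions, which satisfy the estimates of Theorem~\ref{T1}(ii) with $n=4$.
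\end{remark}

To prove blow-up we use the cumulated masses of J\"ager and Luckhaus \cite{JL} and a pair of subsolutions. This is the method applied to related systems in \cite{TW,MLL,So}. We adapt it to the exchange terms and to the nonlocal effect of evaporation.

\begin{proof}[Proof of Theorem~\ref{T3}]
For radial data the bounded solution is radial, and it is classical for $t>0$. Let $U,W,P$ be the integrals of $u,w,p$ over $B(0,r)$. Put $\cD=\partial_r^2-\frac{n-1}r\partial_r$ and $Z=(W-\delta P)/(\sigma_nr^{n-2})$, where $\sigma_n$ is the area of the unit sphere. Then
\[
\partial_tU=\cD U+\frac Zr\,\partial_rU-cU+NW,\quad\ \partial_tW=\cD W+cU-NW,\quad\ -\cD P+\delta P=W .
\]

\smallskip\noindent\emph{Step 1: The data.}
Fix a nondecreasing $C^2$ function $\varphi$ with $\varphi(y)=y^{n+1}$ on $[0,2]$ and $\varphi(y)=y^2$ for $y\ge y_1$, where $y_1\ge4$. There are $k_1,k_2>0$ such that $\varphi\ge k_1y^2$ for $y\ge1$, and such that $\varphi\le k_2y^2$ and $|y\varphi'-2\varphi|+|\cD\varphi|\le k_2$ everywhere. Let $k=3c/(8k_2)$. Let $a>0$ be arbitrary if $n\ge5$, and such that $kk_1a>28\sigma_4$ if $n=4$. With $\ell(t)=T-t$, set
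\[
\underline U=ae^{-\Gamma t}\Big(1-\frac{\ell^2}{r^2}\Big)_+,\qquad\underline W=ka\,e^{-Nt}\ell^2\varphi\Big(\frac r\ell\Big).
\]
We shall choose $\Gamma\ge c$ independently of $T$, and then $T\le1/y_1$ so small that $e^{-\Gamma T}$ and $e^{-NT}$ are at least $1/2$.

The data are defined by $U=2\underline U$ and $W=2\underline W$ at $t=0$. They are bounded and nonnegative, with $m_o\le m:=2a(1+k)$. At $r=1$ we have $U(t)\ge e^{-ct}U(0)\ge\underline U(t)$ and $W(t)\ge e^{-Nt}W(0)\ge\underline W(t)$. Suppose, for a contradiction, that the solution is bounded on $[0,T]$.

\smallskip\noindent\emph{Step 2: Evaporation is of lower order.}
We have $-\cD r^2=2(n-2)$ and $U\le m$. So the maximum principle gives $W\le A_1r^2$, with $A_1=\max\{m,2kk_2a,cm\}$. Next, $-\cD r^3=3(n-3)r$ and $P(t,1)\le m/\delta$. So $P\le A_2r^3$, with $A_2=\max\{A_1,m/\delta\}$. These constants do not depend on $T$ or $\Gamma$.

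\smallskip\noindent\emph{Step 3: Comparison.}
Assume that
\begin{equation}\label{boot}
W\ge\tfrac12\underline W\qquad\text{for }0\le t\le t_*,\ \ell(t)\le r\le1,
\end{equation}
where $t_*<T$. In this region $Z\ge\sigma_n^{-1}r^{4-n}(kk_1a/4-\delta A_2r)$. By the choice of $a$, there are $r_0\in(0,1)$ and $C_2>0$, independent of $T$ and $\Gamma$, such that $Z\ge n+3$ for $r\le r_0$, and $2r^{-4}(Z-n-2)\ge-C_2$ for all $r$ in the region. We take $\Gamma=c+\frac43(2+C_2)$ and require $T\le r_0^2$.

For $r>\ell$, the inequality $\partial_t\underline U\le\cD\underline U+\frac Zr\partial_r\underline U-c\underline U$ is equivalent to
\[
\frac{2\ell}{r^2}-(\Gamma-c)\Big(1-\frac{\ell^2}{r^2}\Big)\le\frac{2\ell^2}{r^4}(Z-n-2).
\]
If $r^2\le\ell$, it holds because $r\le r_0$ and $\ell/r^2\ge1$. If $r^2\ge\ell$, the left side is at most $2-\frac34(\Gamma-c)=-C_2$, so it holds again. Since $\underline U$ vanishes at $r=\ell$, the maximum principle gives $U\ge\underline U$ up to time $t_*$.

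With $y=r/\ell$, we also have
\[
(\partial_t-\cD+N)\underline W=ka\,e^{-Nt}\big(\ell(y\varphi'-2\varphi)-\cD\varphi\big).
\]
For $y\le2$ the bracket equals $\ell(n-1)y^{n+1}-(n+1)y^{n-1}$, which is nonpositive because $\ell\le1/4$. For $y\ge2$ the right side is at most $kk_2a=3ca/8\le c\underline U$. Hence $W\ge\underline W$ up to time $t_*$.

This is a strict improvement of \eqref{boot}. By continuity, \eqref{boot} holds for every $t_*<T$. Therefore $U(t,2\ell(t))\ge3a/8$ for all $t<T$. Since $\ell(t)\to0$, this contradicts the boundedness of $u$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AAG} R. Alonso, P. Amorim, T. Goudon, Analysis of a chemotaxis system modeling ant foraging, \emph{Math. Models Methods Appl. Sci.} 26 (2016); arXiv:1505.00678.
\bibitem{Am} P. Amorim, Modeling ant foraging: a chemotaxis approach with pheromones and trail formation, \emph{J. Theoret. Biol.} 385 (2015); arXiv:1409.3808.
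\bibitem{BM} J. Bedrossian, N. Masmoudi, Existence, uniqueness and Lipschitz dependence for Patlak--Keller--Segel and Navier--Stokes in $\R^2$ with measure-valued initial data, \emph{Arch. Ration. Mech. Anal.} 214 (2014); arXiv:1205.1551.
\bibitem{BZ} P. Biler, J. Zienkiewicz, Existence of solutions for the Keller--Segel model of chemotaxis with measures as initial data, arXiv:1507.00497.
\bibitem{BRS} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations, \emph{J. Funct. Anal.} 271 (2016).
\bibitem{CK} M. Choulli, L. Kayser, Gaussian lower bound for the Neumann Green function of a general parabolic operator, \emph{Positivity} 19 (2015).
\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{FS1} K. Fujie, T. Senba, Application of an Adams type inequality to a two-chemical substances chemotaxis system, \emph{J. Differential Equations} 263 (2017).
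\bibitem{FS2} K. Fujie, T. Senba, Blowup of solutions to a two-chemical substances chemotaxis system in the critical dimension, \emph{J. Differential Equations} 266 (2019).
\bibitem{GG} I. Gallagher, T. Gallay, Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity, \emph{Math. Ann.} 332 (2005).
\bibitem{HM} M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.
\bibitem{JL} W. J\"ager, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, \emph{Trans. Amer. Math. Soc.} 329 (1992).
\bibitem{ML} X. Mao, Y. Li, Finite-time blowup in a parabolic-parabolic-elliptic chemotaxis model involving indirect signal production, arXiv:2412.10772.
\bibitem{MLL} X. Mao, M. Liu, Y. Li, Critical mass for finite-time chemotactic collapse in the critical dimension via comparison, arXiv:2505.14278.
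\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).
\bibitem{PW} K. J. Painter, M. Winkler, Phenotype switching in chemotaxis aggregation models controls the spontaneous emergence of large densities, \emph{SIAM J. Appl. Math.} 83 (2023), 2096--2117.
\bibitem{RZZ} M. R\"ockner, D. Zhang, G. Zhao, McKean--Vlasov equations and nonlinear Fokker--Planck equations with critical singular Lorentz kernels, arXiv:2505.13802.
\bibitem{So} Y. Soga, A sharp criterion and complete classification of global-in-time solutions and finite time blow-up of solutions to a chemotaxis system in supercritical dimensions, arXiv:2601.15990.
\bibitem{TW} Y. Tao, M. Winkler, A switch in dimension dependence of critical blow-up exponents in a Keller--Segel system involving indirect signal production, arXiv:2411.06475.
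\bibitem{WY} F.-Y. Wang, L. Yan, Gradient estimate on the Neumann semigroup and applications, arXiv:1009.1965.
\end{thebibliography}

\end{document}
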